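# A short proof of the quantum Hikita conjecture for minimal nilpotent orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, He and Yu proved that the specialized quantum D-module of a resolved ADE surface singularity is isomorphic to the D-module of graded traces of the minimal nilpotent orbit of the same type. We give a short proof, including the two-parameter statement in type A. From the quantum product we write down one quadratic relation in the enveloping algebra, compute the traces of the quotient, and use a torus-fixed point of the surface to recognize the Joseph ideal. No explicit generators of that ideal, weight multiplicities or tables are used.

## 1. Introduction

### Previous results

Let $\mathfrak g$ be a simple Lie algebra of type ADE, $\mathcal O$ its minimal nilpotent orbit, and $Y\to\mathbb C^2/\Gamma$ the minimal resolution of the Kleinian singularity of the same type. Shlykov [Sh] proved Hikita's conjecture for this pair. Kamnitzer, McBreen and Proudfoot [KMP] formulated the quantum Hikita conjecture. They proved it for Springer resolutions and for hypertoric varieties, a class that includes the type A pair. Chen, He and Yu [CHY, Theorem 1.2] proved it for $(\overline{\mathcal O},Y)$ in all ADE types. This is the theorem we reprove. We do not discuss the folded analogues in [CHY, §5].

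More recently, Dinkins, Karpov and Krylov [DKK] proved a quasimap version of the conjecture for ADE quivers with minuscule framing. This does not cover the surfaces of types D and E, whose framing is not minuscule. The preprint [OA] treats the equivariant, non-quantum conjecture for arbitrary quivers. To my knowledge, [CHY] is the only previous proof covering all ADE types.

### What is new

The proof is new; the theorem is not. As in [CHY], we reduce traces to the Cartan subalgebra and study quadratic relations of weight zero. The four long computations of that paper are removed.

| In [CHY] | Here |
|---|---|
| The relations are extracted from Garfinkle's generators, using decompositions of $\operatorname{Sym}^2\mathfrak g$ and Casimir values type by type. | The relations are defined from the quantum product. One fixed point of $Y$ shows that they generate the Joseph ideal (§6). |
| The weight-zero relations are counted by Freudenthal's formula in types A and D, and by tables in type E. | We evaluate the relation at one nilpotent element of a root $\mathfrak{sl}_2$ (§5). |
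| A reduction map is constructed recursively and shown to be consistent by a nested induction. | Verma module characters give this directly (§4). |
| The type A product is checked against a Stanley–Reisner presentation. | It follows by linear interpolation (§3). |

Besides textbook material, the proof uses three results, all also used in [CHY] and all stated below:

- the one-parameter quantum product of Bryan and Gholampour;
- the divisibility of Gromov–Witten invariants of $Y$ by $t_1+t_2$;
- Kostant's theorem that the ideal of $\overline{\mathcal O}$ is generated by quadrics.

Of the Joseph ideals we use only their defining properties. No result of [CHY] or [Sh] is used.

Some ideas are borrowed. Moving root vectors around a twisted trace is Harish-Chandra's method of radial parts; compare [KMP] and [ES, §4.2]. Producing the quadrics with the Casimir operator goes back to Kostant and Lichtenstein [Li], and is also done in [CHY]. Deforming them to obtain the Joseph ideal is the viewpoint of [BJ]. The link between fixed points and extremal weights comes from Nakajima's conjecture in [KTWWY, §8].

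## 2. The statement

**Lie algebra.** Let $\mathfrak g$ have rank $n$, adjoint group $G$, Cartan subalgebra $\mathfrak h$, positive roots $\Delta^+$, simple roots $\alpha_i$, fundamental weights $\omega_i$ and highest root $\theta$. Normalize the invariant form by $(\gamma,\gamma)=2$ for roots $\gamma$, and identify $\mathfrak g=\mathfrak g^*$ and $\mathfrak h=\mathfrak h^*$. Choose root vectors with $(e_\gamma,e_{-\gamma})=1$, so that $e_\gamma,\gamma,e_{-\gamma}$ is an $\mathfrak{sl}_2$-triple. Write $L(\mu)$ for the simple module of highest weight $\mu$.

Since all roots are long, $\mathcal O=Ge_\theta$ contains every root vector. Let $I\subset\operatorname{Sym}\mathfrak g$ be the prime ideal of $\overline{\mathcal O}=\mathcal O\cup\{0\}$.

**Surface.** In type A, let $T=(\mathbb C^\times)^2$ act on $\mathbb C^2$ with tangent weights $t_1,t_2$, and put $N=n+1=|\Gamma|$. In types D and E, let $T=\mathbb C^\times$ act by scalars, and put $t_1=t_2=t$. Set
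$$\Lambda=H_T^*(\mathrm{pt}),\qquad H=H_T^*(Y),\qquad \hbar=t_1+t_2,$$
and halve all cohomological degrees. The symplectic form of $Y$ has weight $-\hbar$, so the two tangent weights at any fixed point add up to $\hbar$.

The $\Lambda$-module $H$ is free on $1$ and the classes of the exceptional curves $E_i$, and $E_i\cdot E_j=-(\alpha_i,\alpha_j)$. We identify both the equivariant class and the homology class of $E_i$ with $\alpha_i$. Thus $H=\Lambda\oplus\Lambda\mathfrak h$.

**Quantum D-module.** Put $q_i=q^{\alpha_i}$, of degree zero, and
$$S=\Lambda[q_1,\dots,q_n]\big[(1-q^\gamma)^{-1}:\gamma\in\Delta^+\big].$$
For $x\in\mathfrak h$, let $\partial_x$ be the $\Lambda$-linear derivation with $\partial_xq^\mu=(x,\mu)q^\mu$. Let $R=S\otimes\operatorname{Sym}\mathfrak h$ be the graded ring in which
$$xf=fx+\hbar\,\partial_xf\qquad(x\in\mathfrak h,\ f\in S).$$
The *specialized quantum D-module* is the $R$-module
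$$Q=S\otimes_\Lambda H=S\oplus S\mathfrak h,$$
on which $x$ acts by the flat quantum connection $\hbar\partial_x+x\star{}$. The topological pairing of $x$ with a curve class $\mu$ is $-(x,\mu)$. So $\hbar\partial_x$ is the usual derivative multiplied by the weight of the symplectic form.

**Quantization.** Let $U$ be the graded $\Lambda$-algebra generated by $\mathfrak g$ in degree one, with relations $xy-yx=\hbar[x,y]$. The adjoint action satisfies $xa-ax=\hbar\operatorname{ad}_xa$. We write $U_\mu$ for its weight spaces.

A *parameter* is a homomorphism $s:\Lambda\to\mathbb C$ with $s(\hbar)=1$. It gives a specialization $U\to U(\mathfrak g)$, $a\mapsto a_s$. To each parameter belongs a Joseph ideal $J_s\subset U(\mathfrak g)$ with $\operatorname{gr}J_s=I$ [Jo, Ga, GS].

- In types D and E there is one parameter, and $J_s$ is the unique completely prime primitive ideal with $\operatorname{gr}J_s=I$. (Remark 2 reproves the uniqueness.)
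- In type A the parameters are indexed by $z=-Ns(t_1)\in\mathbb C$. The ideal $J_s=J^z$ is the annihilator of $Z_z=U(\mathfrak g)\otimes_{U(\mathfrak p)}\mathbb C_{z\omega_n}$. Here $\mathfrak p$ is the standard parabolic whose Levi factor has simple roots $\alpha_1,\dots,\alpha_{n-1}$.

The quantization of $\overline{\mathcal O}$ is $\mathscr A=U/\mathcal J$, where $\mathcal J$ is spanned by the homogeneous $a$ such that $a_s\in J_s$ for all $s$. In types D and E this is the Rees algebra of $U(\mathfrak g)/J_s$. In type A it is the Rees algebra of the family $U(\mathfrak g)/J^z$ with $z$ a formal variable, where
$$t_1=-z\hbar/N,\qquad t_2=(z+N)\hbar/N,$$
as in [CHY, §4.4]. The part of $\mathscr A$ of degree one and weight zero is $\Lambda^1\oplus\mathfrak h=H^2_T(Y)$. Thus $R$ is the base ring of [CHY] on both sides.

**Graded traces.** Let $A$ be a quotient of $U$ by a homogeneous $G$-stable ideal. Its (localized) *D-module of graded traces* is
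$$M(A)=(S\otimes_\Lambda A_0)\Big/\sum_{\gamma\in\Delta^+}S\cdot\{ab-q^\gamma ba:\ a\in A_\gamma,\ b\in A_{-\gamma}\}.$$
An element $x\in\mathfrak h$ acts by $x\cdot(fa)=\hbar(\partial_xf)a+f\,xa$. This is well defined because $x\cdot(ab-q^\gamma ba)=(xa)b-q^\gamma b(xa)$. Let $\tau:A\to M(A)$ send an element to the class of its weight-zero component. Setting all $q_i=0$ turns $M(A)$ into the algebra
$$B(A)=A_0\Big/\sum_{\gamma\in\Delta^+}A_\gamma A_{-\gamma}.$$

> **Theorem** ([CHY, Theorems 1.2 and 1.3]). There is an isomorphism of graded $R$-modules $M(\mathscr A)\cong Q$ sending $\tau(1)$ to $1$. At $q=0$ it gives an isomorphism of graded $\Lambda$-algebras $B(\mathscr A)\cong H$.

## 3. The quantum product

For $x\in\mathfrak{sl}_N$, let $x^{[2]}$ be the traceless part of the matrix square of $x$. In types D and E put $x^{[2]}=0$. Define a $G$-equivariant quadratic map $c:\mathfrak g\to\Lambda\oplus\Lambda\mathfrak g$ by
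$$c(x)=-|\Gamma|\,t_1t_2\,(x,x)+\tfrac12|\Gamma|\,(t_1-t_2)\,x^{[2]}.$$

**Lemma 1.** *For $x\in\mathfrak h$,*
$$x\star x=c(x)+\frac\hbar2\sum_{\gamma\in\Delta^+}(\gamma,x)^2\,\frac{1+q^\gamma}{1-q^\gamma}\,\gamma.\tag{1}$$

*Proof.* For $t_1=t_2$, in every ADE type, this is [BG, Theorem 1]. It remains to treat two parameters in type A.

The localized integrals are
$$\int_Y1=\frac1{Nt_1t_2},\qquad\int_Y[E_i]=0,\qquad\int_Yx\star x=\int_Yx\cup x=-(x,x).$$
So the coefficient of $1$ in $x\star x$ is $-Nt_1t_2(x,x)$, as claimed. By degree, the $\mathfrak h$-components of both sides of (1) are linear in $(t_1,t_2)$. They agree when $t_1=t_2$, so it suffices to prove (1) when $\hbar=0$.

Gromov–Witten invariants of $Y$ of nonzero degree are divisible by $\hbar$ [Ma, §2.2]. Hence $\star=\cup$ when $\hbar=0$. The toric surface $Y$ has fixed points $p_1,\dots,p_N$. The curve $E_k$ joins $p_k$ to $p_{k+1}$, and its normal weights there are [Ma, §2.1]
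$$[E_k]|_{p_k}=Nt_1-(k-1)\hbar,\qquad [E_k]|_{p_{k+1}}=(k+1)\hbar-Nt_1.\tag{2}$$
So at $\hbar=0$ the class $x=\operatorname{diag}(x_1,\dots,x_N)$ restricts to $Nt_1x_k$ at $p_k$. Therefore
$$c(x)|_{p_k}=Nt_1^2(x,x)+N^2t_1^2\Big(x_k^2-\frac{(x,x)}N\Big)=(x|_{p_k})^2.$$
By localization, $x\cup x=c(x)$ when $\hbar=0$. ∎

## 4. Traces on quotients of $U$

**Lemma 2.** *The $R$-module $M(U)$ is free on $\tau(1)$. If $V\subset U$ is a homogeneous $G$-stable subspace, then $UV$ is a two-sided ideal and*
$$M(U/UV)=M(U)/R\,\tau(V).$$

*Proof.* For $a\in U$, $x\in\mathfrak h$ and $\gamma\in\Delta^+$, the definition of $M(U)$ gives
$$\tau(xa)=x\,\tau(a),\qquad
\tau(e_\gamma a)=\frac{-\hbar q^\gamma}{1-q^\gamma}\,\tau(\operatorname{ad}_{e_\gamma}a),\qquad
\tau(e_{-\gamma}a)=\frac{\hbar}{1-q^\gamma}\,\tau(\operatorname{ad}_{e_{-\gamma}}a).\tag{3}$$
The last two identities are rearrangements of $\tau(e_\gamma a)=q^\gamma\tau(ae_\gamma)$ and $\tau(ae_{-\gamma})=q^\gamma\tau(e_{-\gamma}a)$.

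Let $V_k$ be the span of the products $y_1\cdots y_kv$ with $y_i\in\mathfrak g$ and $v\in V$. It is $\operatorname{ad}$-stable, so (3) gives $\tau(V_{k+1})\subset R\,\tau(V_k)$. Hence $\tau(UV)\subset R\,\tau(V)$. By the first identity in (3), $S\,\tau(UV)$ is an $R$-submodule. Thus
$$S\,\tau(UV)=R\,\tau(V).$$
The ideal $UV$ is two-sided because $vy=yv-\hbar\operatorname{ad}_yv$. By definition $M(U/UV)=M(U)/S\,\tau(UV)$, so the second assertion follows. Taking $V=\mathbb C$ shows that $\tau(1)$ generates $M(U)$.

For freeness, let $W$ be the Verma module of lowest weight $\lambda$. Let $U$ act on $\Lambda\otimes W$ with $y\in\mathfrak g$ acting as $\hbar y$. For $a\in U_0$ put
$$\operatorname{ch}_\lambda(a)=\sum_\nu\operatorname{tr}(a\mid\Lambda\otimes W_\nu)\,q^\nu\ \in\ q^\lambda\Lambda[[q_1,\dots,q_n]].$$
Cyclicity of the trace gives $\operatorname{ch}_\lambda(ab)=q^\mu\operatorname{ch}_\lambda(ba)$ for $a\in U_\mu$ and $b\in U_{-\mu}$. Also $\operatorname{ch}_\lambda(xa)=\hbar\partial_x\operatorname{ch}_\lambda(a)$ for $x\in\mathfrak h$. So $\operatorname{ch}_\lambda$ is an $R$-linear map on $M(U)$, where $x$ acts on the target by $\hbar\partial_x$. It sends $\tau(1)$ to $\delta^{-1}q^\lambda$, where $\delta=\prod_{\gamma\in\Delta^+}(1-q^\gamma)$ is a unit of $R$.

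Suppose $D\tau(1)=0$ with $D\in R$. Write $D\delta^{-1}=\sum f_im_i$, with $f_i\in S$ and distinct monomials $m_i\in\operatorname{Sym}\mathfrak h$. Applying $\operatorname{ch}_\lambda$ gives $\sum f_i\hbar^{\deg m_i}m_i(\lambda)=0$ for every $\lambda$. So all $f_i$ vanish, and $D=0$. ∎

In [KMP] the relations $ab=q^\mu ba$ are imposed for all $\mu\in\mathbb N\Delta^+$. This gives the same modules, because the maps $\operatorname{ch}_\lambda$ respect these relations and are jointly injective on $M(U)$.

## 5. An algebra whose trace module is $Q$

Kostant's theorem says that *$I$ is generated by the $G$-stable complement $I_2$ of $L(2\theta)$ in $\operatorname{Sym}^2\mathfrak g$* ([Ga, §III.2]; see also [Li]).

To make $I_2$ explicit, let $(u_j)$ be an orthonormal basis of $\mathfrak g$. The operator $\Omega(xy)=\sum_j[u_j,x][u_j,y]$ acts on a constituent $L(\mu)$ of $\operatorname{Sym}^2\mathfrak g$ by $\frac12C_\mu-C_\theta$, where $C_\mu=(\mu,\mu+2\rho)$ is the Casimir eigenvalue. This scalar is $2$ for $\mu=2\theta$, and it is smaller for dominant $\mu<2\theta$. So $1-\frac12\Omega$ has kernel $L(2\theta)$ and image $I_2$. Consequently the elements
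$$P(x)=x^2-\tfrac12\sum_j[u_j,x]^2\in\operatorname{Sym}^2\mathfrak g\qquad(x\in\mathfrak g)$$
generate $I$. Moreover $P(e)=0$ for $e\in\mathcal O$, since then $e^2\in L(2\theta)$.

Now define, for $x\in\mathfrak g$,
$$\boxed{\,r(x)=x^2-\tfrac12\sum_j[u_j,x]^2-c(x)\ \in U.\,}$$
This is the symmetrization of $P(x)$, minus $c(x)$. It is homogeneous of degree two and depends $G$-equivariantly on $x$. Let $V$ be the $\mathbb C$-span of all $r(x)$, and put $A=U/UV$.

**Proposition 3.** *There is an isomorphism of graded $R$-modules $M(A)\cong Q$ with $\tau(1)\mapsto1$. It induces an isomorphism of graded $\Lambda$-algebras $B(A)\cong H$ that is the identity on $\mathfrak h$.*

*Proof.* We compute $\tau(V)$ in $M(U)=R$, viewing $x\star y\in S\oplus S\mathfrak h$ as an element of $R$. For $x\in\mathfrak h$,
$$r(x)=x^2+\tfrac12\sum_{\gamma\in\Delta^+}(\gamma,x)^2(e_\gamma e_{-\gamma}+e_{-\gamma}e_\gamma)-c(x).\tag{4}$$
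By (3),
$$\tau(e_\gamma e_{-\gamma}+e_{-\gamma}e_\gamma)=-\hbar\,\frac{1+q^\gamma}{1-q^\gamma}\,\gamma.$$
Comparing with (1), we get $\tau(r(x))=x^2-x\star x$. Let $r(x,y)$ be the symmetric bilinear map with $r(x,x)=r(x)$. Then
$$\tau(r(x,y))=xy-x\star y\qquad(x,y\in\mathfrak h).\tag{5}$$

We claim that these elements span $\tau(V)$. By equivariance, the weight-zero part of $V$ is spanned by $r(\mathfrak h,\mathfrak h)$ and the elements $r(e_\gamma,e_{-\gamma})$. Consider
$$e=e_\gamma+\gamma-e_{-\gamma}.$$
In the root $\mathfrak{sl}_2$ this is the nilpotent matrix $\left(\begin{smallmatrix}1&1\\-1&-1\end{smallmatrix}\right)$. So $e$ is conjugate to $e_\gamma$ and lies in $\mathcal O$. Hence $P(e)=0$, $(e,e)=0$ and $e^{[2]}=0$, which gives $r(e)=0$. The weight-zero component of this equation is
$$r(\gamma,\gamma)=2\,r(e_\gamma,e_{-\gamma}).$$
This proves the claim.

By Lemma 2, $M(A)=R/\mathfrak a$, where $\mathfrak a$ is the left ideal generated by the elements (5). These elements kill $1\in Q$, so $D\mapsto D\cdot1$ defines a graded map $R/\mathfrak a\to Q$. Modulo $\mathfrak a$, a monomial $x_1\cdots x_k$ with $k\ge2$ equals $x_1\cdots x_{k-2}(x_{k-1}\star x_k)$, which has lower order in $\mathfrak h$. Thus the first map in
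$$S\oplus S\mathfrak h\longrightarrow R/\mathfrak a\longrightarrow Q$$
is surjective. The composite is the identity, so both maps are isomorphisms.

Setting $q=0$ identifies $B(A)$ and $H$ as modules over $\Lambda\otimes\operatorname{Sym}\mathfrak h$, each generated by $1$. Both algebras are therefore the quotient of $\Lambda\otimes\operatorname{Sym}\mathfrak h$ by the same ideal. ∎

## 6. The algebra is Joseph's

**Proposition 4.** *We have $UV=\mathcal J$, that is, $A=\mathscr A$.*

*Proof.* We use the following observation.

$(*)$ *If a two-sided ideal $K\subset U(\mathfrak g)$ with $\operatorname{gr}K\supset I$ kills an infinite-dimensional simple module $L$, then $K=\operatorname{Ann}L$ and $\operatorname{gr}K=I$.*

Indeed, $\operatorname{Ann}L$ has infinite codimension. So the zero set of $\operatorname{gr}\operatorname{Ann}L$ is a closed $G$-stable subset of $\mathcal O\cup\{0\}$ of positive dimension, and hence equals $\overline{\mathcal O}$. Thus $I\subset\operatorname{gr}K\subset\operatorname{gr}\operatorname{Ann}L\subset I$, which gives $(*)$.

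Fix a parameter $s$, and let $K\subset U(\mathfrak g)$ be the specialization of $UV$. The symbols $P(x)$ generate $I$, so $\operatorname{gr}K\supset I$.

*Step 1: each fixed point gives a module killed by $K$.* Let $p\in Y^T$. Proposition 3 gives an algebra homomorphism
$$U_0\to B(A)\cong H\xrightarrow{\ |_p\ }\Lambda\xrightarrow{\ s\ }\mathbb C.$$
It descends to a character $\chi$ of $U(\mathfrak g)_0$. Let $L_p$ be the simple module of lowest weight $\lambda=\chi|_{\mathfrak h}$, with lowest weight vector $v$. By the PBW theorem,
$$U(\mathfrak g)_0=U(\mathfrak h)\oplus\sum_{\gamma\in\Delta^+}e_\gamma U(\mathfrak g)_{-\gamma}.$$
The second summand kills $v$ and lies in $\ker\chi$. Hence $av=\chi(a)v$ for all $a\in U(\mathfrak g)_0$. By construction $\chi(K_0)=0$. So the submodule $KL_p=Kv$ has zero $\lambda$-weight space, and simplicity gives $KL_p=0$.

*Step 2: $K\subset J_s$.*

In types D and E, choose a fixed point $p\in E_1\cong\mathbb P^1$ at which the weight $w$ of $T_pE_1$ satisfies $s(w)\le0$. One exists because $T$ either fixes $E_1$ pointwise or has two fixed points on it with opposite weights. Then
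$$\lambda(\alpha_1)=s([E_1]|_p)=s(\hbar-w)>0.$$
The lowest weight of a finite-dimensional module is antidominant, so $L_p$ is infinite-dimensional. By $(*)$, $K$ is primitive and $\operatorname{gr}K=I$. It is completely prime because $I$ is prime. Therefore $K=J_s$.

In type A, take $p=p_1$. By (2), $\lambda=-z\omega_1=w_0(z\omega_n)$, where $w_0$ is the longest Weyl group element. Since $K$ is $G$-stable, it also kills the $w_0$-twist of $L_p$, which is $L(z\omega_n)$. So does $J^z$, because $L(z\omega_n)$ is a quotient of $Z_z$. For $z\notin\mathbb Z_{\ge0}$ this module is infinite-dimensional, and $(*)$ gives
$$K=\operatorname{Ann}L(z\omega_n)=J^z.$$
In a PBW basis of $Z_z$, the matrix entries of $r(x)_s$ are polynomials in $z$. They vanish for $z\notin\mathbb Z_{\ge0}$, hence for all $z$. So $K\subset J^z$ for every $z$.

*Step 3: $UV=\mathcal J$.* Step 2 gives $UV\subset\mathcal J$. Choose PBW monomials $m_i$ whose images form a basis of $\operatorname{Sym}\mathfrak g/I=A/\Lambda^{>0}A$. By the graded Nakayama lemma, they span $A$ over $\Lambda$. A homogeneous $a\in\mathcal J$ is therefore congruent modulo $UV$ to $\sum b_im_i$, with homogeneous $b_i\in\Lambda$.

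Since $\operatorname{gr}J_s=I$, the $m_i$ are linearly independent modulo $J_s$. So $s(b_i)=0$ for every parameter $s$. A homogeneous polynomial vanishing on $\{\hbar=1\}$ is zero. Hence $a\in UV$. ∎

Propositions 3 and 4 together prove the Theorem. ∎

## 7. Two remarks

Neither remark is needed for the proof above.

**Remark 1: the Casimir values are a consequence.** Let $C=\sum_ju_j^2$, and let $h$ be the Coxeter number, so that $C_\theta=2h$ and $\dim\mathfrak g=n(h+1)$. The element $\sum_ju_j^{[2]}\in\mathfrak g$ is invariant, hence zero. Summing the relations $r(u_j)=0$ gives $(1+h)C=-|\Gamma|t_1t_2\dim\mathfrak g$. Thus
$$C=-n\,|\Gamma|\,t_1t_2\quad\text{in }\mathscr A.$$
At $\hbar=1$ this is $nz(z+N)/N$ for $A_n$ and $-n(n-2)$ for $D_n$. For $E_6,E_7,E_8$ it is $-36,-84,-240$. These are the values that [CHY] takes as input from [Ga].

In the final type A formula for the trace module in [CHY, §4.3], the constant is printed as $-|\Gamma|\hbar^2/4$. That is its value at $t_1=t_2$. For general $z$ it should read $-|\Gamma|t_1t_2$, as their own quantum product and Casimir value require.

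**Remark 2: uniqueness of the Joseph ideal follows from associativity of the cup product.** In types D and E, let $J$ be any primitive ideal with $\operatorname{gr}J=I$, and set $\hbar=1$. Modulo $J$, each $r(x,y)$ is congruent to a unique element of $\mathbb C\oplus\mathfrak g$, which depends equivariantly on $x,y$. In these types $\operatorname{Hom}_G(\operatorname{Sym}^2\mathfrak g,\mathfrak g)=0$. So $r(x,y)-\varepsilon\cdot(x,y)\in J$ for some constant $\varepsilon$.

By Duflo's theorem [Du], $J$ is the annihilator of a simple module of some lowest weight $\lambda$. Here $\lambda\neq0$, since $J$ has infinite codimension. Extend $\lambda$ linearly to $H|_{\hbar=1}=\mathbb C\oplus\mathfrak h$ by $\lambda(1)=1$. Applying (4) to the lowest weight vector and using (1) at $q=0$ gives
$$\lambda(x)\lambda(y)=\lambda(x\cup y)+\varepsilon\cdot(x,y)\qquad(x,y\in\mathfrak h).$$
Using this twice, we get
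$$\lambda(x)\lambda(y)\lambda(w)=\lambda(x\cup y\cup w)+\frac\varepsilon2\sum_{\gamma\in\Delta^+}(\gamma,x)(\gamma,y)(\gamma,w)+\varepsilon\cdot(x,y)\lambda(w).$$
The last term must be symmetric in $x,y,w$, since all the others are. Hence $\varepsilon\lambda(w)x=\varepsilon\lambda(x)w$ for all $x,w\in\mathfrak h$. As $n\ge2$ and $\lambda\ne0$, this forces $\varepsilon=0$. So $J$ contains the ideal $K$ of §6, and $J=K$ because both have associated graded ideal $I$.
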